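\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}

\newcommand{\R}{{\mathbb R}}
\newcommand{\E}{{\mathbb E}}
\newcommand{\SO}{{\rm SO}(2n)}
\newcommand{\cehz}{c_{_{\rm EHZ}}}

\begin{document}
\title{The Symplectic Size of a Random Rotation via Integration by Parts}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short elementary proof, with explicit constants, of the Gluskin--Ostrover estimate for the Ekeland--Hofer--Zehnder capacity of a randomly rotated centrally symmetric convex body. An integration by parts on the rotation group replaces both Talagrand's comparison theorem and Chevet's inequality.
\end{abstract}

\section{Introduction and Results}

A rotation of $\R^{2n}$ need not preserve the symplectic form, and it can change the symplectic capacity of a convex body considerably. Gluskin and Ostrover~\cite{GO} found the order of magnitude of the capacity of a centrally symmetric convex body after a random rotation. Their proof rests on Talagrand's comparison theorem, a consequence of the majorizing measure theorem~\cite{Tal}. It also uses Chevet's inequality for gaussian matrices~\cite{Che} and Gu\'edon's inequality for negative moments of norms~\cite{Gu}. The purpose of this note is to give a proof that relies on none of these three results.

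Let $J(x,y)=(-y,x)$ be the complex structure of $\R^{2n}=\R^n\oplus\R^n$, and let $\omega(x,y)=\langle x,Jy\rangle$. We write $\cehz$ for the common value of the Ekeland--Hofer and Hofer--Zehnder capacities on convex bodies, and use only its basic properties (see~\cite{EH,HZ}). It is monotone and $2$-homogeneous, hence continuous in the Hausdorff metric. It is at most $\pi r^2$ for a body that embeds symplectically in the cylinder $B^2(r)\times{\mathbb C}^{n-1}$. For a smooth body it is the least action of a closed characteristic on the boundary.

We now fix some notation. Throughout, $K=-K$ is a convex body in $\R^{2n}$, with norm $\|\cdot\|_K$, polar body $K^\circ$, inradius $r(K)$ and circumradius $R(K)$. Let $v$ be any point of $K^\circ$ of maximal Euclidean length, and put
$$ R=|v|=R(K^\circ)=1/r(K),\qquad L=\{v\}^\perp,\qquad T=K^\circ\cap L. $$
Let $h_T(u)=\max_{x\in T}\langle x,u\rangle$ and $M^*(T)=\E\, h_T(\theta)$, where $\theta$ is uniformly distributed on the unit sphere of $L$. As in~\cite{GO}, for $C,q>0$ we call $T$ {\it $(C,q)$-non-degenerate} if
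$$ M^*(T)\le C\bigl(\E\, h_T(\theta)^{-q}\bigr)^{-1/q}. $$
Finally, $O$ denotes a random element of $\SO$ whose law is the Haar measure $\mu$.

The following statement combines Theorems 1.2 and 1.4 of~\cite{GO}, and makes their constants explicit.

\begin{theorem}[{\bf Gluskin--Ostrover}]\label{thm-cap}
For every $p>0$,
$$ \bigl(\E\,\cehz(OK)^p\bigr)^{1/p}\ \ge\ \frac1{22}\,\frac{r(K)}{M^*(K^\circ\cap L)}. $$
The reverse estimate
$$ \bigl(\E\,\cehz(OK)^p\bigr)^{1/p}\ \le\ 4C\,\frac{r(K)}{M^*(K^\circ\cap L)} $$
holds in each of the following two cases:
\begin{enumerate}
\item[{\rm (i)}] $0<p<1$ and $C=\bigl(2/(1-p)\bigr)^{1/p}$;
\item[{\rm (ii)}] $K^\circ\cap L$ is $(C,q)$-non-degenerate and $0<p\le q$.
\end{enumerate}
\end{theorem}

The capacity of $K$ is comparable to the reciprocal of
$$ \alpha(K)=\max_{x,y\in K^\circ}\langle Jx,y\rangle $$
(see~\cite{GO1}, or Lemma~\ref{lem-cap} below). The real difficulty therefore lies in the upper bound of the next result, which is Theorem 1.8 of~\cite{GO}.

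\begin{theorem}[{\bf Gluskin--Ostrover}]\label{thm-alpha}
One has
$$ R(K^\circ)M^*(K^\circ\cap L)\ \le\ \E\,\alpha(OK)\ \le\ 44\,R(K^\circ)M^*(K^\circ\cap L). $$
Moreover, there are universal constants $c_1,c_2>0$ such that for all $t>0$,
$$ \mu\bigl\{\,|\alpha(OK)-\E\,\alpha(OK)|\ge t\,\bigr\}\le c_1\exp\bigl(-c_2nt^2/R(K^\circ)^4\bigr). $$
\end{theorem}

Given the basic properties of $\cehz$, Theorem~\ref{thm-cap} and the first part of Theorem~\ref{thm-alpha} are proved below from scratch. The tail bound is not needed for either of them. For it we quote, as~\cite{GO} does, the Gromov--Milman concentration inequality.

\medskip
\noindent{\bf A Quick Proof Overview:}
The quantity $\alpha(OK)$ is a maximum of functions $O\mapsto\langle JOx,Oy\rangle$. All of these are eigenfunctions of the Laplacian of $\SO$, with the same eigenvalue $4(n-1)$, and their gradients are bounded independently of $n$. We add to them a multiple of $\langle g,x\rangle+\langle g',y\rangle$, where $g,g'$ are independent gaussian vectors. This can only increase the expected maximum. Integration by parts shows that, at the maximizer of the sum, the first summand contributes on average no more than the gaussian one. The maximum of the gaussian summand is a sum of two support functions, so its expectation is a mean width. Negative moments are handled by restricting to a random plane.

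\begin{remark}
The reduction to $\alpha$, the use of the vector $O^\top JOv$, and the splitting of $K^\circ$ along $v$ are due to Gluskin and Ostrover~\cite{GO1,GO2,GO}. We reprove what we need of these in a few lines.

Our main tool, Lemma~\ref{lem-comp}, is an inequality of Sudakov--Fernique type. The exponential weights and the symmetrization in its proof appear in Chatterjee's proof of the gaussian inequality~\cite{Cha}, and in its extension to non-gaussian fields on Wiener space by Nourdin, Peccati and Viens~\cite{NPV}. Those proofs interpolate between two processes, a step we avoid at the price of a factor $2$. The use of eigenfunctions to imitate gaussian integration by parts is familiar from Stein's method; see~\cite{Me} and~\cite[Proposition 5.1]{LNP}. The point of this note is that this mechanism applies directly to $\alpha(OK)$.
\end{remark}

\begin{remark}
One could also lighten the argument of~\cite{GO} by inserting a recent proof of Talagrand's comparison theorem~\cite{Liu,vH}. Alternatively, one could pass to gaussian matrices through the polar decomposition, in the manner of Marcus and Pisier~\cite{MP}, which requires an estimate for their singular values. Both routes still end with Chevet's inequality, and so with a gaussian comparison theorem. Here the whole passage from rotations to mean width is a single comparison, whose proof is a part of the usual proof of that last theorem. For random rotations of isotropic bodies, see also Bizeul and Klartag~\cite[Proposition 4.7]{BK}.
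\end{remark}

\section{Preliminaries}

\subsection{Integration by parts on the special orthogonal group}

For $1\le i<j\le 2n$, define a skew-symmetric matrix by $A_{ij}x=x_je_i-x_ie_j$. For a smooth function $f$ on $\SO$ set
$$ D_{ij}f(O)=\frac{d}{ds}\Big|_{s=0}f(Oe^{sA_{ij}}),\qquad \nabla f=(D_{ij}f)_{i<j},\qquad \Delta f=\sum_{i<j}D_{ij}^2f. $$
Since $\mu$ is invariant, $\E\,D_{ij}f=0$. The product rule then gives
\begin{equation}\label{eq-parts}
\E\,f_1\Delta f_2=-\E\,\langle\nabla f_1,\nabla f_2\rangle .
\end{equation}

\begin{lemma}\label{lem-comp}
Let $S$ be a compact subset of a Euclidean space, and let $G$ be a standard gaussian vector in that space. Let $X_t$, $t\in S$, be smooth functions on $\SO$, with $X_t(O)$ continuous in $(t,O)$. Suppose that for some $\lambda,b>0$ and all $s,t\in S$,
$$ \Delta X_t=-\lambda X_t\qquad\text{and}\qquad|\nabla X_t-\nabla X_s|\le b\,|t-s|. $$
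Then
$$ \E\max_{t\in S}X_t\le\frac{2b}{\sqrt\lambda}\ \E\max_{t\in S}\,\langle G,t\rangle . $$
\end{lemma}

\begin{proof}[{\bf Proof of Lemma~\ref{lem-comp}}]
By monotone convergence we may assume that $S$ is finite, and by rescaling the $X_t$ that $b^2=\lambda$. Take $G$ independent of $O$, let $\beta>0$, and put
$$ Y_t=\langle G,t\rangle,\qquad Z_t=X_t+Y_t,\qquad w_t=\frac{e^{\beta Z_t}}{\sum_{s}e^{\beta Z_s}}. $$
The gradients of $w_t$ with respect to $O$ and to $G$ are
$$ \nabla w_t=\beta\sum_s w_sw_t(\nabla X_t-\nabla X_s),\qquad \nabla_G\, w_t=\beta\sum_s w_sw_t\,(t-s). $$
We integrate by parts, using~\eqref{eq-parts} in the first line below and the gaussian density in the second, and then symmetrize in $s$ and $t$:
\begin{align*}
\E\sum_t w_tX_t&=\frac1\lambda\,\E\sum_t\langle\nabla w_t,\nabla X_t\rangle=\frac{\beta}{2\lambda}\,\E\sum_{s,t}w_sw_t\,|\nabla X_t-\nabla X_s|^2,\\
\E\sum_t w_tY_t&=\E\sum_t\langle\nabla_G\, w_t,t\rangle=\frac{\beta}{2}\,\E\sum_{s,t}w_sw_t\,|t-s|^2.
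\end{align*}
By assumption, the first line is at most the second. Since the $w_t$ are positive and sum to one,
$$ \E\sum_t w_tZ_t\le 2\,\E\sum_t w_tY_t\le 2\,\E\max_t Y_t. $$
As $\beta\to\infty$, the left-hand side tends to $\E\max_tZ_t$, by dominated convergence with majorant $\max_t|Z_t|$. Finally, $\E\max_tZ_t\ge\E\max_tX_t$ by Jensen's inequality in $G$.
\end{proof}

We shall apply this to the functions
$$ \xi_{x,y}(O)=\langle J(O)x,y\rangle,\qquad\text{where } J(O)=O^\top JO. $$
The matrix $J(O)$ is orthogonal and skew-symmetric, so $\xi_{x,y}$ is bilinear and antisymmetric in $x,y\in\R^{2n}$.

\begin{lemma}\label{lem-eigen}
One has $\Delta\xi_{x,y}=-4(n-1)\,\xi_{x,y}$ and $|\nabla\xi_{x,y}|\le2|x||y|$.
\end{lemma}

\begin{proof}[{\bf Proof of Lemma~\ref{lem-eigen}}]
Write $A=A_{ij}$. Since $\xi_{x,y}(O)=\langle JOx,Oy\rangle$,
$$ D_{ij}\xi_{x,y}=\xi_{Ax,y}+\xi_{x,Ay},\qquad D_{ij}^2\xi_{x,y}=\xi_{A^2x,y}+2\xi_{Ax,Ay}+\xi_{x,A^2y}. $$
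The matrix $-A^2$ is the orthogonal projection onto ${\rm span}\{e_i,e_j\}$, so $\sum_{i<j}A^2=-(2n-1){\rm Id}$. By antisymmetry $\xi_{Ax,Ay}=(x_iy_j-x_jy_i)\,\xi_{e_i,e_j}$, and these terms sum to $\xi_{x,y}$. Hence $\Delta\xi_{x,y}=\bigl(2-2(2n-1)\bigr)\xi_{x,y}$, which is the first claim.

For the second, put $u=J(O)x$. Lagrange's identity gives
$$ \sum_{i<j}\xi_{x,Ay}^2=\sum_{i<j}(u_iy_j-u_jy_i)^2\le|u|^2|y|^2=|x|^2|y|^2. $$
The same bound holds for the terms $\xi_{Ax,y}=-\xi_{y,Ax}$, and the triangle inequality finishes the proof.
\end{proof}

\subsection{Negative moments of a support function}

Up to the constant, the next lemma is a special case of Gu\'edon's inequality~\cite{Gu} (see also Lata{\l}a~\cite{La}). On the sphere it has a two-dimensional proof.

\begin{lemma}\label{lem-neg}
For $0<p<1$ one has $\ \E\,h_T(\theta)^{-p}\le\frac{2}{1-p}\,M^*(T)^{-p}$.
\end{lemma}

\begin{proof}[{\bf Proof of Lemma~\ref{lem-neg}}]
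If $\dim L=1$, then $h_T(\theta)$ is constant and the claim is clear. Otherwise, let $\theta'$ be an independent copy of $\theta$, and let $F$ be the plane they almost surely span. Let $z=z(F)$ be a longest vector in the orthogonal projection of $T$ onto $F$, chosen measurably. By rotation invariance, $\theta$ is uniform on the unit circle of $F$ given $F$. So the angle between $\theta$ and the line $F\cap\{z\}^\perp$ equals $\pi U/2$, where $U$ is uniform on $[0,1]$ and independent of $F$. Since $T=-T$,
$$ h_T(\theta')\le|z|,\qquad h_T(\theta)\ge|\langle z,\theta\rangle|=|z|\sin(\pi U/2)\ge|z|\,U. $$
The second inequality gives $\E|z|\le2M^*(T)$. Independence and Jensen's inequality now yield
\[ M^*(T)\,\E\,h_T(\theta)^{-p}=\E\,\frac{h_T(\theta')}{h_T(\theta)^{p}}\le\E|z|^{1-p}\ \E\,U^{-p}\le\frac{(2M^*(T))^{1-p}}{1-p}.\qedhere \]
\end{proof}

\subsection{The capacity and the quantity $\alpha$}

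The following estimate is from~\cite{GO1}, where the lower bound has constant $1$. Akopyan and Karasev~\cite{AK} raised that constant to $2+1/n$. For completeness we include a proof adapted from~\cite{GO1}.

\begin{lemma}\label{lem-cap}
Every centrally symmetric convex body $K\subset\R^{2n}$ satisfies
$$ 2/\alpha(K)\le\cehz(K)\le4/\alpha(K). $$
\end{lemma}

\begin{proof}[{\bf Proof of Lemma~\ref{lem-cap}}]
Write $\alpha=\alpha(K)$, and choose $x,y\in K^\circ$ with $\langle Jx,y\rangle=\alpha$. The functionals $\langle x,\cdot\rangle$ and $\langle y,\cdot\rangle/\alpha$ form a conjugate pair in some linear symplectic coordinate system. On $K$ they are bounded in absolute value by $1$ and $1/\alpha$. Thus $K$ lies in a symplectic cylinder over a rectangle of area $4/\alpha$. The rectangle embeds symplectically in any disc of larger area, and the upper bound follows.

For the lower bound we may assume, by continuity, that $K$ is smooth. Parametrize a closed characteristic $\gamma$ on $\partial K$ so that $\dot\gamma=J\nu$, where $\nu(t)\in K^\circ$ is the gradient of $\|\cdot\|_K$ at $\gamma(t)$. Let $2\tau$ be its period. Euler's identity gives $\langle\gamma,\nu\rangle=1$, so the action of $\gamma$ is $\frac12\int_{-\tau}^{\tau}\langle J\gamma,\dot\gamma\rangle\,dt=\tau$. Since $\gamma$ is closed, $\int_{-\tau}^\tau\nu\,dt=0$. Therefore
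$$ 2\tau=\int_{-\tau}^{\tau}\langle\gamma(t)-\gamma(0),\nu(t)\rangle\,dt=\int_{-\tau}^{\tau}\int_0^t\langle J\nu(s),\nu(t)\rangle\,ds\,dt\le\alpha\tau^2, $$
and so $\tau\ge2/\alpha$.
\end{proof}

\subsection{Concentration of measure}

The following classical result~\cite{GM} is used only for tail bounds. Here $\|\cdot\|_2$ is the Hilbert--Schmidt norm.

\begin{theorem}[{\bf Gromov--Milman}]\label{thm-GM}
There are universal constants $c,c'>0$ such that, if $f:\SO\to\R$ is $\ell$-Lipschitz with respect to $\|\cdot\|_2$, then $\mu\{|f-\E f|\ge t\}\le c'\exp(-cnt^2/\ell^2)$ for all $t>0$.
\end{theorem}

\section{Proof of the Main Results}

\begin{proof}[{\bf Proof of Theorem~\ref{thm-alpha}}]
Since $(OK)^\circ=OK^\circ$, we have $\alpha(OK)=\max_{x,y\in K^\circ}\xi_{x,y}(O)$. Every $x\in K^\circ$ can be written as $x=av+2x'$ with $|a|\le1$ and $x'\in T$. Indeed, take $a=\langle x,v\rangle/R^2$. Then $x'=(x-av)/2$ is orthogonal to $v$ and is the midpoint of two points of $K^\circ$. Decompose $x$ and $y$ in this way and expand $\xi_{x,y}$. Since $\xi_{v,v}=0$ and $\max_{y\in T}|\xi_{v,y}|=h_T(J(O)v)$, we obtain
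\begin{equation}\label{eq-split}
h_T(J(O)v)\ \le\ \alpha(OK)\ \le\ 4\,h_T(J(O)v)+4\max_{x,y\in T}\xi_{x,y}(O).
\end{equation}

The vector $J(O)v$ lies in $L$ and has length $R$. If $V\in\SO$ fixes $v$, then $J(OV)v=V^\top J(O)v$, so the law of $J(O)v$ is invariant under the rotations of $L$. Hence
\begin{equation}\label{eq-law}
h_T(J(O)v)\ \text{ has the same law as }\ R\,h_T(\theta).
\end{equation}
(For $n=1$ this holds because $h_T$ is even.) In particular $\E\,h_T(J(O)v)=R\,M^*(T)$. By~\eqref{eq-split}, both bounds on $\E\,\alpha(OK)$ will follow once we show that
\begin{equation}\label{eq-key}
\E\max_{x,y\in T}\xi_{x,y}\le10\,R\,M^*(T).
\end{equation}

If $n=1$, then $T$ is a segment and the left-hand side is zero, so let $n\ge2$. For $t=(x,y)$ and $s=(x',y')$ in $T\times T$ we have $\xi_t-\xi_s=\xi_{x-x',y}+\xi_{x',y-y'}$. By Lemma~\ref{lem-eigen},
$$ |\nabla\xi_t-\nabla\xi_s|\le2R\bigl(|x-x'|+|y-y'|\bigr)\le\sqrt8\,R\,|t-s|. $$
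Thus Lemma~\ref{lem-comp} applies to $S=T\times T\subset L\times L$, with $b=\sqrt8\,R$ and $\lambda=4(n-1)$. Here $G=(g,g')$ is a pair of standard gaussian vectors in $L$, and $\max_{t\in S}\langle G,t\rangle=h_T(g)+h_T(g')$. In polar coordinates, $\E\,h_T(g)=\E|g|\cdot M^*(T)\le\sqrt{2n-1}\,M^*(T)$. Consequently
$$ \E\max_{x,y\in T}\xi_{x,y}\le\frac{\sqrt8\,R}{\sqrt{n-1}}\cdot2\sqrt{2n-1}\,M^*(T)\le\sqrt{96}\,R\,M^*(T), $$
which proves~\eqref{eq-key}.

Finally, for $x,y\in K^\circ$ the function $O\mapsto\langle JOx,Oy\rangle$ is $2R^2$-Lipschitz with respect to $\|\cdot\|_2$. The same is then true of the maximum $\alpha(OK)$, and Theorem~\ref{thm-GM} gives the tail bound.
\end{proof}

\begin{proof}[{\bf Proof of Theorem~\ref{thm-cap}}]
Let $p>0$. By Lemma~\ref{lem-cap}, the convexity of $u\mapsto u^{-p}$, and Theorem~\ref{thm-alpha},
$$ \bigl(\E\,\cehz(OK)^p\bigr)^{1/p}\ge2\bigl(\E\,\alpha(OK)^{-p}\bigr)^{1/p}\ge\frac2{\E\,\alpha(OK)}\ge\frac{r(K)}{22\,M^*(T)}. $$
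In the other direction, Lemma~\ref{lem-cap}, the first inequality in~\eqref{eq-split}, and~\eqref{eq-law} give
$$ \bigl(\E\,\cehz(OK)^p\bigr)^{1/p}\le4\,r(K)\bigl(\E\,h_T(\theta)^{-p}\bigr)^{1/p}. $$
It remains to see that the last factor is at most $C/M^*(T)$. In case (i) this is Lemma~\ref{lem-neg}. In case (ii), H\"older's inequality bounds the factor by $(\E\,h_T(\theta)^{-q})^{1/q}$, which is at most $C/M^*(T)$ by non-degeneracy.
\end{proof}

\begin{remark}
Taking $p=q=1$ gives the estimate for $\E\,\cehz(OK)$ in Corollary 1.6 of~\cite{GO}. That corollary also contains a tail bound for the capacity itself. As printed in the arXiv version, its right-hand side does not change when $K$ is dilated, so its normalization needs adjusting. A valid form is obtained as follows. With $\delta=\|O_1-O_2\|_2$, one has $O_1K\subseteq\bigl(1+\delta R(K)/r(K)\bigr)O_2K$. The function $\sqrt{\cehz}$ is monotone and $1$-homogeneous, and it is at most $\sqrt\pi\,R(K)$ on rotations of $K$. Hence $O\mapsto\cehz(OK)$ is Lipschitz with constant $2\pi R(K)^3/r(K)$, and Theorem~\ref{thm-GM} yields
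$$ \mu\bigl\{\,|\cehz(OK)-\E\,\cehz(OK)|\ge t\,\bigr\}\le c'\exp\Bigl(-\frac{c\,n\,t^2\,r(K)^2}{4\pi^2R(K)^6}\Bigr). $$
\end{remark}

\end{document}
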